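\documentclass[reqno]{amsart}
\usepackage{amssymb, geometry, hyperref}

\def\Imm{\operatorname{Imm}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\title[Gaussian elimination and $k$-positive immanants]{Gaussian elimination and $k$-positivity of 1324- and 2143-avoiding Kazhdan-Lusztig immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matrix is $k$-positive if it has only positive minors in sizes $1,\dots,k$. Chepuri and Sherman-Bennett proved that the Kazhdan-Lusztig immanant of a 1324- and 2143-avoiding permutation $v$ is positive on such matrices, provided that a certain region attached to $v$ contains no square of size $k+1$. We give a short proof, by induction, in which each step is one round of Gaussian elimination. The proof needs only that $v$ has no increasing subsequence of length $k+1$, so it also establishes Pylyavskyy's conjecture for all 1324- and 2143-avoiding permutations.
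\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{immanant} of an $n\times n$ matrix $M=(m_{ij})$ is a linear combination of the monomials $m_{1,w_1}\cdots m_{n,w_n}$, where $w=w_1\cdots w_n$ runs over $S_n$. Stembridge \cite{StemTNN} proved that the immanants whose coefficients form an irreducible character take nonnegative values on matrices with nonnegative minors. Building on this and on work of Haiman \cite{Hai}, Rhoades and Skandera \cite{RS} introduced the following family and proved that it has the same property.

\begin{defn}
The \emph{Kazhdan-Lusztig immanant} of $v\in S_n$ is
\begin{equation}\label{eq:imm}
\Imm_v(M):=\sum_{w\in S_n}(-1)^{\ell(w)-\ell(v)}\,c_v(w)\,m_{1,w_1}\cdots m_{n,w_n},
\qquad c_v(w):=P_{w_0w,\,w_0v}(1).
\end{equation}
Here $\ell$ counts inversions, $w_0=n\cdots21$, and the $P_{x,y}(q)$ are the Kazhdan-Lusztig polynomials.
\end{defn}

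One can ask what survives when only the small minors are controlled. Fix $k\geq1$. Call a matrix \emph{$k$-positive} if each of its minors of size at most $k$ is positive, and call $\Imm_v$ \emph{$k$-positive} if $\Imm_v(M)>0$ for every $k$-positive $M$. The following conjecture is recorded in \cite{CSB}.

\begin{conj}[Pylyavskyy]\label{conj}
If $v$ avoids $12\cdots(k+1)$, then $\Imm_v$ is $k$-positive.
\end{conj}

Chepuri and Sherman-Bennett proved a special case. To state it, let $\Gamma[v,w_0]$ be the set of all positions $(i,u_i)$ with $1\le i\le n$ and $u\geq v$ in the Bruhat order.

\begin{thm}[{\cite[Theorems 1.4 and 4.2]{CSB}}]\label{thm:CSB}
Let $v\in S_n$ avoid 1324 and 2143. Each of the following conditions implies that $\Imm_v$ is $k$-positive.
\begin{enumerate}
\item[(i)] Whenever $i<j$ and $v_i<v_j$, we have $j-i<k$ or $v_j-v_i<k$.
\item[(ii)] The set $\Gamma[v,w_0]$ contains no solid $(k+1)\times(k+1)$ square.
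\end{enumerate}
\end{thm}

The two conditions are equivalent \cite[Lemma 4.1]{CSB}. In \cite[Theorem 1.4]{CSB}, condition (i) is printed with $\leq k$ in place of $<k$. That form is false, as the $(k+1)\times(k+1)$ determinant shows, and the statement above is the one proved there (see Remark~\ref{rmk:misprint}).

The proof in \cite{CSB} uses the smoothness criterion for Schubert varieties \cite{LS} and a theorem of Sj\"ostrand \cite{Sjo} to write $\pm\Imm_v(M)$ as a determinant supported on $\Gamma[v,w_0]$. It then finds the sign by Lewis Carroll's identity. This takes separate arguments for Young diagrams and for block-antidiagonal shapes, and two technical sections on the ``bounding boxes'' of $\Gamma[v,w_0]$. The sequel \cite{CSB2}, which allows repeated rows and columns, is built on the same analysis. We know of no other proof.

We prove a stronger statement and use none of these tools.

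\begin{thm}\label{thm:main}
If $v\in S_n$ avoids 1324, 2143 and $12\cdots(k+1)$, then $\Imm_v$ is $k$-positive.
\end{thm}

Here is the idea. After a reflection, the entries of $v$ increase from the entry $1$ to the end of the word. Then $\Imm_v$ is alternating in the corresponding rows, so we may use the first of these rows to clear the first column below it. What remains is a Kazhdan-Lusztig immanant of a smaller matrix. There are at most $k$ such rows, and this forces the smaller matrix to be $k$-positive again. The only results we quote are the textbook properties of $P_{x,y}$ in Proposition~\ref{prop:KL} and the three-term Pl\"ucker relation.

Several ingredients have earlier sources. Lemma~\ref{lem:tail} is due to Gasharov \cite{Gas}, and Lemma~\ref{lem:cancel} is a case of the known cancellation property of Kazhdan-Lusztig polynomials \cite{BW,Hen}. We reprove both. Preserving positivity under elimination is an idea that goes back to Whitney \cite{Whi}, and the last step in the proof of Proposition~\ref{prop:positive} is the usual argument for Fekete's criterion \cite{Fek}. The antidiagonal reflection is also used in \cite{CSB}. Our contribution is the recursion of Proposition~\ref{prop:recursion}, together with the observation that it does not lower $k$.

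Section~\ref{sec:defns} fixes notation. Section~\ref{sec:recursion} proves the recursion, and Section~\ref{sec:gauss} proves Theorem~\ref{thm:main}. In Section~\ref{sec:patterns} we deduce Theorem~\ref{thm:CSB} and show that avoiding $12\cdots(k+1)$ is also necessary. Section~\ref{sec:final} describes the limits of the method.

\section{Definitions}\label{sec:defns}

We write $[i,j]=\{i,i+1,\dots,j\}$ and $[n]=[1,n]$. The minor of a matrix $A$ with row set $I$ and column set $J$, both taken in increasing order, is $\Delta_{I,J}(A)$. A permutation \emph{avoids} a pattern $u\in S_m$ if none of its subsequences of length $m$ is ordered like $u$.

One moves up in the Bruhat order by repeatedly exchanging an entry with a larger entry to its right. Left multiplication by $w_0$ reverses this order. If $s_i$ is the transposition of $i$ and $i+1$, then $ws_i>w$ exactly when $w_i<w_{i+1}$.

\begin{defn}
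Let $w\in S_n$ and $w_d=1$. The \emph{tail} of $w$ is the word $w_dw_{d+1}\cdots w_n$. For $n\ge2$, we let $w'\in S_{n-1}$ be the result of erasing the entry $1$ and lowering the other entries by one. The \emph{reflections} of $w$ and of an $n\times n$ matrix $M$ in the antidiagonal are
\[
w^*:=w_0w^{-1}w_0,\qquad M^*:=(m_{n+1-j,\,n+1-i})_{i,j=1}^n.
\]
\end{defn}

For example, $v=2413$ has tail $13$, and $v'=132$. The tail of $132$ is not increasing, but $132^*=213$ has the increasing tail $13$.

The following facts can be found in \cite{KL} or \cite[Chapter 5]{BB}.

\begin{prop}\label{prop:KL}
Let $x,y\in S_n$ and let $s=s_i$.
\begin{enumerate}
\item $P_{x,y}=0$ unless $x\leq y$. Also $P_{y,y}=1$ and $P_{x,y}=P_{x^{-1},y^{-1}}$.
\item If $x$ and $y$ fix $n$, then $P_{x,y}$ is the same in $S_n$ as in $S_{n-1}$.
\item If $ys<y$, then $P_{xs,y}=P_{x,y}$.
\item If $ys<y$ and $xs<x$, then, for certain integers $\mu(z,ys)$,
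\[
P_{x,y}=P_{xs,ys}+qP_{x,ys}-\sum_{z<ys,\ zs<z}\mu(z,ys)\,q^{(\ell(y)-\ell(z))/2}P_{x,z}.
\]
In particular, if moreover $x\not\leq ys$, then $P_{x,y}=P_{xs,ys}$ by (1).
\end{enumerate}
\end{prop}

Since $w_0w^*=(w_0w)^{-1}$, part (1) gives $c_{v^*}(w^*)=c_v(w)$. We also have $\ell(w^*)=\ell(w)$, and the monomial of $w^*$ in $M^*$ is the monomial of $w$ in $M$. Hence
\begin{equation}\label{eq:reflect}
\Imm_{v^*}(M^*)=\Imm_v(M).
\end{equation}
The matrices $M$ and $M^*$ have the same minors of each size, and the patterns 1324, 2143 and $12\cdots(k+1)$ are their own reflections. So passing from $(v,M)$ to $(v^*,M^*)$ affects neither $k$-positivity nor the avoidance of these patterns.

\section{A recursive formula for Kazhdan-Lusztig immanants}\label{sec:recursion}

Throughout this section, $n\geq2$. We begin with the coefficients in \eqref{eq:imm}.

\begin{lem}\label{lem:cancel}
Let $v,w\in S_n$ and $v_d=1$.
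\begin{enumerate}
\item[(a)] If $w^{-1}(1)<d$, then $w\not\geq v$, and so $c_v(w)=0$.
\item[(b)] If $w_d=1$, then $c_v(w)=c_{v'}(w')$ and $\ell(w)-\ell(v)=\ell(w')-\ell(v')$.
\end{enumerate}
\end{lem}

\begin{proof}
An upward step in the Bruhat order never moves the entry $1$ to the left. This gives (a).

In (b), the entry $1$ lies in $d-1$ inversions of each permutation, which gives the claim about lengths. For the coefficients we use downward induction on $d$. If $d=n$, then $w_0w$ and $w_0v$ fix $n$, and Proposition~\ref{prop:KL}(2) applies. If $d<n$, put $s=s_d$. Then $vs>v$ and $ws>w$, while $w\not\geq vs$ by (a). Proposition~\ref{prop:KL}(4), with $x=w_0w$ and $y=w_0v$, gives $c_v(w)=c_{vs}(ws)$. Both $vs$ and $ws$ have their $1$ in position $d+1$, and $(vs)'=v'$, $(ws)'=w'$. So $c_{vs}(ws)=c_{v'}(w')$ by induction.
\end{proof}

\begin{defn}\label{defn:elim}
Let $M$ be an $n\times n$ matrix and let $d\in[n]$ satisfy $m_{d1}\neq0$. Form $N$ from $M$ by subtracting $m_{i1}/m_{d1}$ times row $d$ from row $i$, for every $i>d$. Form $M'$ from $N$ by deleting row $d$ and column $1$.
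\end{defn}

Thus the first column of $N$ vanishes below row $d$. The rows above row $d$ are left alone.

\begin{prop}\label{prop:recursion}
Suppose $v\in S_n$ has an increasing tail $1=v_d<\dots<v_n$. Then $\Imm_v$ is an alternating multilinear function of rows $d,\dots,n$, and if $m_{d1}\neq 0$, then
\begin{equation}\label{eq:recursion}
\Imm_v(M)=m_{d1}\Imm_{v'}(M').
\end{equation}
\end{prop}

\begin{proof}
Every immanant is linear in each row. For $d\leq i<n$ we have $vs_i>v$, so $c_v(ws_i)=c_v(w)$ for all $w$ by Proposition~\ref{prop:KL}(3). Exchanging rows $i$ and $i+1$ therefore negates $\Imm_v$. This proves the first claim, which in turn gives $\Imm_v(M)=\Imm_v(N)$.

Now expand $\Imm_v(N)$ by \eqref{eq:imm}. The terms with $w^{-1}(1)>d$ contain a zero entry of $N$. Those with $w^{-1}(1)<d$ have coefficient zero by Lemma~\ref{lem:cancel}(a). The map $w\mapsto w'$ is a bijection from the remaining permutations to $S_{n-1}$, and by Lemma~\ref{lem:cancel}(b) their terms add up to $m_{d1}\Imm_{v'}(M')$.
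\end{proof}

\section{Gaussian elimination}\label{sec:gauss}

We need to know that \eqref{eq:recursion} preserves $k$-positivity of the matrix, and that it always applies to $v$ or $v^*$. For the first point we use a standard identity.

\begin{prop}[Three-term Pl\"ucker relation]\label{prop:plucker}
In a matrix with $p\geq 2$ columns, let $K$ be a set of $p-2$ rows and let $a<d<b<z$ be four other rows. Write $[ij]$ for the maximal minor with row set $K\cup\{i,j\}$. Then
\[
[ab]\,[dz]=[ad]\,[bz]+[db]\,[az].
\]
\end{prop}

\begin{prop}\label{prop:positive}
In Definition~\ref{defn:elim}, suppose that $M$ is $k$-positive and $n-d+1\leq k$. Then $M'$ is $k$-positive.
\end{prop}

\begin{proof}
We show that $\Delta_{I,J}(N)>0$ whenever $I\subseteq[n]$ and $J\subseteq[2,n]$ have the same size $p\leq k$. These minors include all minors of $M'$ of size at most $k$. We use induction on $p$; only the first two cases below occur when $p=1$.

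\emph{Case 1: $d\in I$ or $\max I<d$.} The row operations do not change a minor with row set $I$, whatever its columns. So $\Delta_{I,J}(N)=\Delta_{I,J}(M)>0$.

\emph{Case 2: $\min I>d$.} Then $p+1\leq n-d+1\leq k$. Expanding along the first column gives
\[
m_{d1}\,\Delta_{I,J}(N)=\Delta_{I\cup\{d\},\,J\cup\{1\}}(N)=\Delta_{I\cup\{d\},\,J\cup\{1\}}(M)>0.
\]

\emph{Case 3: $d\notin I$ and $\min I<d<\max I$.} Put $a=\min I$, $b=\max I$, $K=I\setminus\{a,b\}$ and $L=J\setminus\{\max J\}$. Take the columns $J$ of $N$, add a bottom row $z$ equal to $(0,\dots,0,1)$, and apply Proposition~\ref{prop:plucker}. With all minors taken in $N$, we get
\[
\Delta_{I,J}\,\Delta_{K\cup\{d\},L}
=\Delta_{K\cup\{a,d\},J}\,\Delta_{K\cup\{b\},L}+\Delta_{K\cup\{d,b\},J}\,\Delta_{K\cup\{a\},L}.
\]
The three minors that use row $d$ are positive by Case 1. The other two on the right have size $p-1$, so they are positive by induction. Hence $\Delta_{I,J}(N)>0$.
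\end{proof}

The patterns 1324 and 2143 enter only through the next lemma.

\begin{lem}[Gasharov]\label{lem:tail}
If $v\in S_n$ avoids 1324 and 2143, then $v$ or $v^*$ has an increasing tail.
\end{lem}

\begin{proof}
Let $r=v_n$, and let $C$ be the subsequence of the tail of $v$ formed by the entries that are at most $r$. It begins with $1$ and ends with $r$. It is increasing, since an inversion in $C$ would form a 1324 pattern together with $1$ and $r$.

There cannot be both an entry $\alpha<r$ to the left of $1$ and an entry $\beta>r$ to the right of $1$, since $\alpha\,1\,\beta\,r$ would be a 2143 pattern. If there is no such $\beta$, then $C$ is the whole tail of $v$. If there is no such $\alpha$, then $C=12\cdots r$, so $v^{-1}(1)<\dots<v^{-1}(r)=n$. In that case the tail of $v^*$, which is $n+1-v^{-1}(r),\,\dots,\,n+1-v^{-1}(1)$, is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
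Fix $k$, let $M$ be $k$-positive, and use induction on $n$. For $n=1$ we have $\Imm_v(M)=m_{11}>0$. For $n\geq2$, Lemma~\ref{lem:tail} and \eqref{eq:reflect} let us assume that $v$ has an increasing tail $1=v_d<\dots<v_n$. Since $v$ avoids $12\cdots(k+1)$, we have $n-d+1\leq k$. So $M'$ is $k$-positive by Proposition~\ref{prop:positive}. The permutation $v'$ avoids every pattern that $v$ avoids. By Proposition~\ref{prop:recursion} and induction,
\[
\Imm_v(M)=m_{d1}\Imm_{v'}(M')>0. \qedhere
\]
\end{proof}

\begin{ex}
Take $v=213$ and $k=2$, so that $d=2$ and $v'=12$. With $t=m_{31}/m_{21}$, formula \eqref{eq:recursion} reads
\[
\Imm_{213}(M)=m_{21}\det\begin{pmatrix}m_{12}&m_{13}\\ m_{32}-tm_{22}&m_{33}-tm_{23}\end{pmatrix}.
\]
The two lower entries fall under Case 2 of Proposition~\ref{prop:positive}, and the determinant falls under Case 3. Together these cases give
\[
m_{22}\Imm_{213}(M)=\Delta_{12,23}(M)\,\Delta_{23,12}(M)+m_{12}m_{21}\,\Delta_{23,23}(M),
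\]
which is visibly positive when $M$ is $2$-positive.
\end{ex}

\section{Pattern avoidance conditions}\label{sec:patterns}

We now compare the hypotheses of Theorems~\ref{thm:CSB} and~\ref{thm:main}. The implication we need was noted in \cite[Section 5]{CSB}, and we include the argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:CSB}]
By Theorem~\ref{thm:main}, it suffices to show that (i) and (ii) both fail if $v$ has an increasing subsequence of length $k+1$. Let $i$ and $j$ be its first and last positions. Then $j-i\geq k$ and $v_j-v_i\geq k$, so (i) fails.

To see that (ii) fails, we check that every $(a,b)\in[i,j]\times[v_i,v_j]$ lies in $\Gamma[v,w_0]$. Let $c=v^{-1}(b)$; we may assume $c\neq a$. Suppose $c>a$. If $v_a>b$, first exchange the entries in positions $i$ and $a$. In either case position $a$ now holds an entry smaller than $b$, and we exchange it with $b$. Each exchange goes up in the Bruhat order, so we have found $u\geq v$ with $u_a=b$. The case $c<a$ is symmetric, with $j$ in place of $i$.
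\end{proof}

\begin{ex}
The permutation $v=1\,n\,(n-1)\cdots2$ avoids 123, 1324 and 2143, so $\Imm_v$ is $2$-positive by Theorem~\ref{thm:main}. Theorem~\ref{thm:CSB} applies to it only when $k>\lfloor n/2\rfloor$.
\end{ex}

The same recursion shows that Theorem~\ref{thm:main} is the best possible for 1324- and 2143-avoiding permutations. Related vanishing results for arbitrary permutations are due to Rhoades and Skandera \cite{RS2}.

\begin{prop}\label{prop:converse}
Suppose $v\in S_n$ avoids 1324 and 2143 but contains $12\cdots(k+1)$. Then $\Imm_v(M)=0$ for every $k$-positive matrix $M$ of rank at most $k$. In particular, $\Imm_v$ is not $k$-positive.
\end{prop}

\begin{proof}
We use induction on $n$, and again assume that the tail of $v$ is increasing. If the tail has more than $k$ entries, then $\Imm_v$ is alternating in a set of rows that are linearly dependent in $M$, so $\Imm_v(M)=0$. This covers the base case $n=k+1$. Otherwise, an occurrence of $12\cdots(k+1)$ cannot lie in the tail, so it does not use the entry $1$ and survives in $v'$. The matrix $M'$ has rank at most $k$ and is $k$-positive by Proposition~\ref{prop:positive}. Induction and \eqref{eq:recursion} give $\Imm_v(M)=0$.

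Such matrices $M$ exist. The $n\times k$ Vandermonde matrix $V=(i^{\,j-1})$ has positive minors, so $M=VV^T$ is $k$-positive by the Cauchy-Binet formula, and its rank is $k$.
\end{proof}

\begin{rmk}\label{rmk:misprint}
The identity permutation in $S_{k+1}$ satisfies condition (i) with $\leq k$ in place of $<k$, and its immanant is the determinant. For $k=1$, this vanishes on the $2\times2$ matrix of ones, and Proposition~\ref{prop:converse} gives a counterexample for every $k$. So the weak inequalities printed in \cite[Theorem 1.4]{CSB} must be made strict. Our results say exactly what holds under the printed hypothesis: $\Imm_v$ is always $(k+1)$-positive, and it is $k$-positive if and only if $v$ avoids $12\cdots(k+1)$.
\end{rmk}

\section{Final remarks}\label{sec:final}

Propositions~\ref{prop:recursion} and~\ref{prop:positive} do not require $v$ to avoid 1324 or 2143. They reduce Conjecture~\ref{conj} to those permutations $v$ for which neither $v$ nor $v^*$ has an increasing tail. The smallest of these are 1324 and 2143 themselves. Our method does not treat such permutations, and we make no claim about the conjecture in general. We have also not considered the matrices with repeated rows and columns studied in \cite{CSB2}, where the pivot can be zero after the first step.

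\end{document}
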